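\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Unipotent factors and commutators]{On the number of unipotent factors and commutators in $\SL_n(\Z)$ for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every matrix in $\SL_n(\Z)$, $n\ge252$, is a product of four unitriangular matrices, which is optimal, and that for large $n$ it is a product of two commutators. Four factors also suffice in the stable elementary group of any ring. An example shows that one commutator does not always suffice there.
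\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Euclidean algorithm writes a matrix in $\SL_n(\Z)$ as a product of lower and upper unitriangular matrices, with a number of factors that grows with the entries. For $n=2$ this growth is unavoidable. For $n\ge3$ it is not, by a theorem of Carter and Keller \cite{CK1}. We will use the following form of it \cite{CK2}.

\begin{Thm*}
Every matrix in $\SL_3(\Z)$ is a product of at most $48$ elementary matrices.
\end{Thm*}

It is an old problem to find the least number of factors; see \cite{VSS} for its history. For a commutative ring $R$, let $K(n,R)$ be the least number such that every matrix in $\SL_n(R)$ is a product of that many unitriangular matrices. Let $c(n,R)$ be the corresponding number for commutators, whose size was asked for by Newman \cite{Ne}. Both numbers are infinite for $R=\C[z]$ \cite{vdK,DV1}. Dennis and Vaserstein \cite{DV1} discovered that, for the integers, they become small as $n$ grows.

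\begin{Thm*}
For all sufficiently large $n$ one has $K(n,\Z)\le6$ and $c(n,\Z)\le6$.
\end{Thm*}

The best bounds known to us for large $n$ are $K(n,\Z)\le6$ and $c(n,\Z)\le4$; see also \cite{DV2,VW}. Our first result determines $K(n,\Z)$ for all but finitely many $n$.

\begin{Thm*} (see Theorem \ref{four} and Section \ref{three})
Let $R$ be a Dedekind domain such that every matrix in $\SL_3(R)$ is a product of at most $N$ elementary matrices. Then $K(n,R)\le4$ for $n\ge5N+12$. In particular
$$K(n,\Z)=4\quad\text{for all }n\ge252.$$
\end{Thm*}

The hypothesis also holds for all rings of algebraic integers in number fields \cite{CK1} and for $\mathbb F_q[z]$ \cite{Ni}. A block version of the theorem gives our second result.

\begin{Thm*} (see Theorem \ref{two})
Under the same hypothesis, $c(n,R)\le2$ for all $n$ larger than a constant depending only on $N$.
\end{Thm*}

Shalev has conjectured that $c(n,\Z)=1$ for $n\ge3$ \cite{Sh}. We do not settle this conjecture.

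For an arbitrary associative ring $R$ with unit, the same questions can be asked in the stable group $E(R)=\bigcup_nE_n(R)$ generated by the elementary matrices. There Dennis and Vaserstein obtained six triangular factors and two commutators \cite{DV1,DV2}. We know of no earlier example in which two commutators are needed. We find the best constants valid for all rings.

\begin{Thm*} (see Theorems \ref{stable} and \ref{example})
Every element of $E(R)$ is a product of four unitriangular matrices, and in general not of three. If $R$ is the integral group ring of a free group of rank four, then some element of $E(R)$ is not a commutator in $\GL(R)$.
\end{Thm*}

Our argument loosely resembles the method by which Ivarsson and Kutzschebauch \cite{IK} count the factors of holomorphic maps into $\SL_2(\C)$. They take a factorization supplied by another theorem, pad it with trivial factors so that it lies where the product map has flexible fibers, and then move it inside these fibers. We pad with trivial rows and columns instead of trivial factors. The given factorization is that of Carter and Keller, and a general position lemma takes the place of the Oka principle. The idea of using large $n$ to make room is due to Dennis and Vaserstein. The way factors are merged in Lemma \ref{remove} is Tavgen's \cite{Ta}, and has been applied to holomorphic matrices in \cite{HKS}.

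\section{Proof of factorization for $\SL_n(R)$}

\subsection{Overview of the proof}

We remove rows and columns from a matrix in such a way that four factors for the smaller matrix give four factors for the larger one. Over $\Z$ this can be continued down to size $3$. The matrix $f$ left at that point may be any element of $\SL_3(\Z)$, and this is the difficulty.

If the row and column being removed are those of an identity matrix, we may multiply what remains by an arbitrary elementary matrix at no cost. So $48$ trivial rows and columns are enough to dispose of $f$. A general matrix has no such padding. We will create it during the first removals, before $f$ is known, and spend it at the end.

\subsection{The mapping $\Phi$ and its fibers}

In this subsection and the next, $R$ is any associative ring with unit. Let $\m=(m_1,\dots,m_k)$ be a composition of $n$, that is, a sequence of positive integers with sum $n$. Let $L(\m)$ and $U(\m)$ be the groups of lower and upper block triangular matrices with diagonal blocks $1_{m_1},\dots,1_{m_k}$. Consider the product map
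$$\Phi\colon L(\m)\times U(\m)\times L(\m)\times U(\m)\to\GL_n(R)$$
and denote its image by $\F(\m)$. Every element of $\F(\m)$ is a product of four unitriangular matrices. The set $\F(\m)$ is stable under left multiplication by $L(\m)$ and right multiplication by $U(\m)$.

\begin{Def}
Let $g\in\GL_n(R)$ and $1\le p<n$. Put $\e=(0\ \ 1_p)$, a $p\times n$ matrix, and $d=g^{-1}\e^T$. An $n\times p$ matrix $b$ and a $p\times n$ matrix $v$ form an \emph{admissible pair} of size $p$ for $g$ if
$$\e b=vd=vb=1_p.$$
We write $g[b,v]$ for the upper left $(n-p)\times(n-p)$ block of $g(1-bv)$.
\end{Def}

\begin{Lem}\label{remove}
Let $(b,v)$ be admissible for $g$ and put $h=g[b,v]$. Then $h$ is invertible, and $\det h=\det g$ if $R$ is commutative. If $\s$ is a composition of $t\ge0$ and $\m$ is a composition of $n-p$, then
$$1_t\oplus h\in\F(\s,\m)\quad\Longrightarrow\quad1_t\oplus g\in\F(\s,\m,p).$$
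\end{Lem}

\begin{proof}
Extending $b$ and $v$ by zeros gives an admissible pair for $1_t\oplus g$ with result $1_t\oplus h$. So we may assume $t=0$.

Put $a=vg^{-1}$. The last $p\times p$ blocks of $a$ and $b$ equal $1_p$, and $agb=1_p$. Let $\lambda\in L(\m,p)$ be the identity with its last block row replaced by $a$. Let $\mu\in U(\m,p)$ be the identity with its last block column replaced by $b$. Then
$$\lambda g\mu=\begin{pmatrix}g_0&u\\w&1\end{pmatrix}=X\,(h\oplus1)\,Y,\qquad X=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad Y=\begin{pmatrix}1&0\\w&1\end{pmatrix}.$$
Here $g_0$ is the upper left block of $g$, $u$ is the top part of $gb$ and $w$ is the left part of $v$, so that $h=g_0-uw$. This proves the first assertions.

Now let $h=l_1u_1l_2u_2$ be a factorization in $\F(\m)$, and regard its factors as $n\times n$ matrices. Then
$$\lambda g\mu=l_1\cdot(l_1^{-1}Xl_1\,u_1)\cdot(l_2\,u_2Yu_2^{-1})\cdot u_2.$$
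The conjugates of $X$ and $Y$ have the same block form as $X$ and $Y$. Hence $\lambda g\mu$, and with it $g$, lies in $\F(\m,p)$.
\end{proof}

\subsection{Padding}

We call $1-yx\in\GL_n(R)$ a \emph{$p$-transvection} if $y$ is $n\times p$, $x$ is $p\times n$ and $xy=0$. Inverses and conjugates of $p$-transvections are $p$-transvections. An elementary matrix is a $1$-transvection.

\begin{Lem}\label{pad}
If $f\in\GL_n(R)$ is a product of $N$ $p$-transvections, then
$$f\oplus1_{Np}\in\F(n,p,\dots,p)\quad\text{and}\quad1_{Np}\oplus f\in\F(p,\dots,p,n).$$
\end{Lem}

\begin{proof}
For any invertible $h$ and any $p$-transvection $1-yx$ of the same size, the pair
$$b=\begin{pmatrix}y\\1_p\end{pmatrix},\qquad v=(x\ \ 1_p)$$
is admissible for $h\oplus1_p$, and $(h\oplus1_p)[b,v]=h(1-yx)$.

Write $f=\tau_1\cdots\tau_N$ and $f_j=\tau_1\cdots\tau_j$. Taking $h=f_j\oplus1_{(j-1)p}$ and $1-yx=\tau_j^{-1}\oplus1_{(j-1)p}$, we pass from $f_j\oplus1_{jp}$ to $f_{j-1}\oplus1_{(j-1)p}$. Since $f_0=1\in\F(n)$, the first claim follows from Lemma \ref{remove} by induction.

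Let $w$ be the permutation matrix that reverses the coordinates. The map $g\mapsto wg^{-1}w$ sends $\F(m_1,\dots,m_k)$ to $\F(m_k,\dots,m_1)$ and preserves products of $N$ $p$-transvections. This gives the second claim.
\end{proof}

With $p=1$ we already have the result for the stable group.

\begin{Thm}\label{stable}
Let $R$ be an associative ring with unit and let $f\in\GL_n(R)$ be a product of $N$ elementary matrices. Then $f\oplus1_N$ is a product of four unitriangular matrices.
\end{Thm}

\subsection{General position}

From now until the end of Section \ref{gen}, $R$ is a Dedekind domain. We use three standard facts \cite[\S22]{CR}.
\begin{itemize}
\item Finitely generated torsion-free modules are projective.
\item A projective module of rank $q+1$ has a free direct summand of rank $q$.
\item For a submodule $M'$ of a finitely generated projective module $M$, one can write $M=\bigoplus M_i$ and $M'=\bigoplus\mathfrak a_iM_i$, with $M_i$ of rank one and ideals $\mathfrak a_1\supset\mathfrak a_2\supset\cdots$, some of which may be zero.
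\end{itemize}

\begin{Lem}\label{clean}
Let $P$ be an $n\times\alpha$ matrix and $Q$ a $\beta\times n$ matrix. If $n\ge\alpha+\beta+q+1$, there are an $n\times q$ matrix $x$ and a $q\times n$ matrix $\xi$ with
$$\xi x=1_q,\qquad\xi P=0,\qquad Qx=0.$$
\end{Lem}

\begin{proof}
The kernel of $Q$ is a direct summand of $R^n$ of rank at least $n-\beta$. The saturation $S$ of the column span of $P$ is a direct summand of rank at most $\alpha$. So the map $\ker Q\to M=R^n/S$ has rank at least $q+1$ modulo every maximal ideal.

For its image $M'$ this means that $\mathfrak a_1=\dots=\mathfrak a_{q+1}=R$. Hence $M'$ contains a free direct summand of $M$ of rank $q$. Let the columns of $x$ be lifts to $\ker Q$ of a basis of this summand, and let $\xi$ be the projection $R^n\to M\to R^q$.
\end{proof}

The equations $\e b=1$ and $vd=1$ for an admissible pair are linear. The next lemma says that the bilinear equation $vb=1$ can then be satisfied without changing a given set of linear data.

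\begin{Lem}\label{adm}
Let $g,p,\e,d$ be as above, and suppose that $\e b_0=v_0d=1_p$. Let $P$ be an $n\times\alpha$ matrix whose columns include those of $d$. Let $Q$ be a $\beta\times n$ matrix whose rows include those of $\e$.
\begin{enumerate}
\item If $n\ge\alpha+\beta+p+1$, there is an admissible pair $(b,v)$ with $Qb=Qb_0$ and $vP=v_0P$.
\item If $n\ge\alpha+\beta+2p+1$, this pair can be chosen together with matrices $x_2$ and $\xi_1$ such that
$$Qx_2=0,\qquad vx_2=1_p,\qquad\xi_1P=0,\qquad\xi_1b=1_p.$$
\end{enumerate}
In particular, an admissible pair of size $p$ exists whenever $n\ge3p+1$.
\end{Lem}

\begin{proof}
For (2), apply Lemma \ref{clean} with $q=2p$. Split $x$ into two blocks $x_1,x_2$ of $p$ columns, and $\xi$ into two blocks $\xi_1,\xi_2$ of $p$ rows. The idempotent $\pi=1-x\xi$ satisfies $\pi x=0$, $\xi\pi=0$, $Q\pi=Q$ and $\pi P=P$. Put
$$b=\pi b_0+x_1,\qquad v=v_0\pi+(1-v_0\pi b_0)\xi_1+\xi_2.$$
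Then $Qb=Qb_0$ and $vP=v_0P$, and in particular $\e b=vd=1$. Moreover
$$vb=v_0\pi b_0+(1-v_0\pi b_0)=1,\qquad vx_2=1,\qquad\xi_1b=1.$$
For (1), take $q=p$ and omit $x_2$ and $\xi_2$. For the last assertion, use (1) with $P=d$, $Q=\e$, $b_0=\e^T$ and $v_0=\e g$.
\end{proof}

\begin{Lem}\label{surj}
Let $\e\colon R^n\to R^p$ and $\rho\colon R^n\to R^m$ be surjective linear maps, with $p\ge2m+1$. Then $\e$ has a right inverse $b_0$ such that $\rho b_0$ is surjective.
\end{Lem}

\begin{proof}
Choose $s$ and $r$ with $\e s=1_p$ and $\rho r=1_m$. The kernel of $\rho s$ is a direct summand of $R^p$ of rank at least $m+1$. So there are $\sigma\colon R^m\to R^p$ and $\kappa\colon R^p\to R^m$ with $\rho s\sigma=0$ and $\kappa\sigma=1_m$.

Put $b_0=s+(1-s\e)r\kappa$ and $t=\e r$. Then $\e b_0=1$ and $\rho b_0=\rho s+(1-\rho st)\kappa$. Therefore
$$\rho b_0\,\bigl(t+\sigma(1-\kappa t)\bigr)=\rho st+(1-\rho st)=1_m.\qedhere$$
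\end{proof}

\subsection{Creating the padding}

\begin{Prop}\label{create}
Let $m\ge1$, $n\ge16m+1$ and $g\in\SL_n(R)$. There is $g'\in\SL_{n-5m}(R)$ such that, for all compositions $\s$ of $t\ge0$ and $\m$ of $n-5m$,
$$1_{t+m}\oplus g'\in\F(\s,m,\m)\quad\Longrightarrow\quad1_t\oplus g\in\F(\s,m,\m,m,3m).$$
\end{Prop}

\begin{proof}
We remove two blocks. The first removal puts the matrix in general position, and the second makes its upper left $m\times m$ block equal to $1_m$.

\emph{The first removal.} Take $p=3m$, with $\e$ and $d$ as before. Let $\iota$ be the matrix formed by the first $m$ columns of $1_n$, let $\rho=\iota^Tg$, and let $\e'=(0\ \ 1_{4m})$. By Lemma \ref{surj} there is $b_0$ with $\e b_0=1$ and $\rho b_0$ right invertible. The same lemma, applied to $d^T$ and $\iota^T$, gives $v_0$ with $v_0d=1$ and $v_0\iota$ left invertible.

Apply Lemma \ref{adm}(2) with
$$P=(\iota\ \ g^{-1}\e'^{\,T}),\qquad Q=\begin{pmatrix}\rho\\\e'\end{pmatrix}.$$
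This is allowed, since $\alpha+\beta+2p+1=16m+1$. Put $h=g[b,v]$. We claim:
\begin{enumerate}
\item[(a)] the upper left $m\times(n-4m)$ block of $h$ is right invertible;
\item[(b)] the upper left $(n-4m)\times m$ block of $h$ is left invertible.
\end{enumerate}
Indeed, the last $4m$ rows of $x_2$ vanish, and
$$\iota^Tg(1-bv)\,x_2=\rho x_2-(\rho b)(vx_2)=-\rho b_0.$$
This gives (a). The last $4m$ columns of $\xi_1g^{-1}$ vanish, and
$$\xi_1g^{-1}\cdot g(1-bv)\,\iota=\xi_1\iota-(\xi_1b)(v\iota)=-v_0\iota.$$
This gives (b).

\emph{The second removal.} Now let $\e,d,\iota,\rho$ refer to the matrix $h$ of size $n-3m$, with $p=m$. Put $h_{11}=\rho\iota$. By (a), $\rho$ is surjective on $\ker\e$. So there is $b_0$ with
$$\e b_0=1,\qquad\rho b_0=h_{11}-1.$$
By (b) there is $a'$ with $a'\e^T=0$ and $a'h\iota=1$. Then $v_0=\bigl(\e+(1-\e h\iota)a'\bigr)h$ satisfies
$$v_0d=1,\qquad v_0\iota=1.$$
Apply Lemma \ref{adm}(1) with $P=(\iota\ \ d)$ and with $Q$ formed by the rows of $\rho$ and $\e$. This is allowed, since $n-3m\ge5m+1$. For the resulting pair $(b,v)$, the upper left $m\times m$ block of $h[b,v]$ is
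$$\rho(1-bv)\iota=h_{11}-(h_{11}-1)=1_m.$$
Hence $h[b,v]=l\,(1_m\oplus g')\,u$ with $l\in L(m,n-5m)$, $u\in U(m,n-5m)$ and $g'\in\SL_{n-5m}(R)$.

If $1_{t+m}\oplus g'$ lies in $\F(\s,m,\m)$, then so does $1_t\oplus h[b,v]$. Two applications of Lemma \ref{remove} finish the proof.
\end{proof}

\section{Unipotent generation of $\SL_n(R)$}\label{gen}

We now put the pieces together, keeping track of the block sizes for use in Section \ref{comm}.

\begin{Prop}\label{blocks}
Suppose that every matrix in $\SL_{3m}(R)$ is a product of $N$ $m$-transvections, and let $j\ge5N+12$. Then $\SL_{jm}(R)=\F(\m)$ for a composition $\m$ all of whose parts are $m$ or $3m$.
\end{Prop}

\begin{proof}
Let $g\in\SL_{jm}(R)$. Apply Proposition \ref{create} $N$ times, each time to the matrix $g'$ produced by the previous step. The last application is to a matrix of size $(j-5N+5)m\ge17m$, so all of them are allowed. We arrive at $1_{Nm}\oplus g''$, where $g''$ has size $(j-5N)m$.

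By Lemma \ref{adm} we can remove a block of size $m$ from any matrix of size at least $4m$. Doing this repeatedly to $g''$, we arrive at $1_{Nm}\oplus f$ with $f\in\SL_{3m}(R)$. By Lemma \ref{pad}, this matrix lies in $\F(m,\dots,m,3m)$.

Going back through Lemma \ref{remove} and Proposition \ref{create}, we get $g\in\F(\m)$ for
$$\m=(\underbrace{m,\dots,m}_{N},\,3m,\,\underbrace{m,\dots,m}_{j-5N-3},\,\underbrace{m,3m,\dots,m,3m}_{N\text{ pairs}}).\qedhere$$
\end{proof}

Taking $m=1$ we obtain the following.

\begin{Thm}\label{four}
Let $R$ be a Dedekind domain such that every matrix in $\SL_3(R)$ is a product of at most $N$ elementary matrices. If $n\ge5N+12$, every $g\in\SL_n(R)$ can be written as
$$g=l_1u_1l_2u_2$$
with $l_1,l_2$ lower and $u_1,u_2$ upper unitriangular matrices over $R$. For $R=\Z$ this holds for $n\ge252$.
\end{Thm}

\section{The examples}

\subsection{Three factors}\label{three}

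Suppose that a diagonal matrix $g$ equals $l_1ul_2$, with $l_1,l_2$ lower and $u$ upper unitriangular. Then $u=l_1^{-1}gl_2^{-1}$ is lower triangular. So $u=1$, and hence $g=1$. The same argument applies with lower and upper exchanged.

Thus $\operatorname{diag}(-1,-1,1,\dots,1)\in\SL_n(\Z)$ is not a product of three unitriangular matrices for any $n\ge2$. The number four in Theorems \ref{stable} and \ref{four} is therefore optimal.

\subsection{One commutator}

Let $F$ be the free group on $x_1,y_1,x_2,y_2$ and put
$$f=[x_1,y_1][x_2,y_2]\in\GL_1(\Z[F]).$$
By Whitehead's lemma, $f$ defines an element of $E(\Z[F])$. We will show that it is not a commutator in any $\GL_N(\C[F])$. As in the treatment of Cohn's matrix in \cite{IK}, we restrict to the singular fiber, here the one over the identity, and compute an invariant in two ways. The invariant is the rank of a $2$-form, an idea that goes back to van der Kallen \cite{vdK}.

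Let $E$ be a field containing $\C$. On the $\C$-algebra $M_k(E)$, the map
$$(a_0,a_1,a_2)\mapsto\tr(a_0\,da_1\wedge da_2)\in\Omega^2_{E/\C}$$
vanishes on Hochschild boundaries, by the Leibniz rule. Composing it with the Dennis trace $[g|h]\mapsto((gh)^{-1},g,h)$, see \cite[\S8.4]{Lo}, we get a homomorphism
$$\omega\colon H_2(\GL_k(E),\Z)\to\Omega^2_{E/\C},\qquad[g|h]\mapsto\tr\bigl((gh)^{-1}dg\wedge dh\bigr).$$
It is compatible with field extensions and with adding an identity block. We need three properties of $\omega$.

\emph{(i) For every $\C$-algebra homomorphism $M_N(\C[F])\to M_k(E)$, the map $\omega$ vanishes on the image of $H_2(\GL_N(\C[F]),\Z)$.}

On this image, $\omega$ factors through the Hochschild homology group $HH_2(M_N(\C[F]))$. By Morita invariance this group is $HH_2(\C[F])=H_2(F,\C[F])$, where $F$ acts by conjugation. It vanishes because $F$ is free.

\emph{(ii) If $A,B\in\GL_k(E)$ commute, then $\omega$ maps the torus class $[A|B]-[B|A]$ to a form of rank at most $2k$.}

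A finite extension of $E$ does not change the rank, and conjugation does not change the homology class. So we may assume that $A$ and $B$ are upper triangular, with diagonal entries $a_i$ and $b_i$. The form is then
$$2\sum_{i=1}^k\frac{da_i}{a_i}\wedge\frac{db_i}{b_i}.$$

\emph{(iii) Let $\pi$ be the quotient of $F$ by the relation $f=1$, the fundamental group of a closed surface of genus two. For each $r\ge1$ there are a field $E$ and a representation $\rho\colon\pi\to\GL_r(E)$ for which $\omega$ maps the fundamental class to a form of rank $2r^2+2$.}

We use the following results of Goldman \cite{Go}. The irreducible representations $\pi\to\GL_r(\C)$ form a smooth variety, whose tangent spaces are the spaces of cocycles $Z^1(\pi,\mathfrak{gl}_r)$. The pairing $\tr(u_1\cup u_2)$, evaluated on the fundamental class, induces a symplectic form on $H^1(\pi,\mathfrak{gl}_r)$, which has dimension $2r^2+2$.

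This variety is not empty, since $\pi$ surjects onto a free group of rank two. Let $E$ be the function field of one of its components and let $\rho$ be the tautological representation. A tangent vector $\partial_i$ corresponds to the cocycle $u_i(g)=(\partial_ig)g^{-1}$, and
$$\tr\bigl((gh)^{-1}\,\partial_1g\,\partial_2h\bigr)=\tr\bigl(u_1(g)\cdot g\,u_2(h)\,g^{-1}\bigr).$$
So our form is twice Goldman's pairing, up to sign. This proves (iii).

Suppose now that $[A,B]=f\oplus1_{N-1}$ with $A,B\in\GL_N(\C[F])$. The group
$$\Gamma=\langle a,b,x_1,y_1,x_2,y_2\mid[a,b]=[x_1,y_1][x_2,y_2]\rangle$$
is the fundamental group of a closed surface of genus three. It maps to $\GL_N(\C[F])$ by
$$a\mapsto A,\qquad b\mapsto B,\qquad x_i\mapsto x_i\oplus1,\qquad y_i\mapsto y_i\oplus1.$$
Take $\rho$ as in (iii) with $r=N$ and apply it to all matrix entries. This gives a homomorphism $\Gamma\to\GL_{N^2}(E)$. By (i), $\omega$ vanishes on the image of the fundamental class of $\Gamma$.

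Since $\rho(f)=1$, this homomorphism factors through $\Z^2*\pi$. There the fundamental class of $\Gamma$ becomes the difference of the fundamental classes of $\Z^2$ and $\pi$. These two classes therefore give the same form. Its rank is at most $2N^2$ by (ii), and equal to $2N^2+2$ by (iii). This contradiction proves the following.

\begin{Thm}\label{example}
For no $N\ge1$ is $[x_1,y_1][x_2,y_2]\oplus1_{N-1}$ a commutator in $\GL_N(\C[F])$. In particular, the bound of two commutators in \cite{DV2} is attained for the ring $\Z[F]$.
\end{Thm}

\section{Numerical bounds for commutators}\label{comm}

Over a large field, the product of a lower and an upper unitriangular matrix is a commutator. One sees this by inserting a diagonal matrix with distinct entries, a classical device used for example in \cite{DV1,VW}. There is no such invertible diagonal matrix over $\Z$ when $n\ge3$. There is a substitute if the blocks are large and few, and Proposition \ref{blocks} provides such blocks.

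\subsection{Large blocks}

\begin{Lem}\label{LU}
For every $k$ there is $m_0(k)$ with the following property. Let $\m$ be a composition of $n$ with at most $k$ parts, each at least $m_0(k)$, and let $R$ be a commutative ring. Then every product $lu$ with $l\in L(\m)$ and $u\in U(\m)$ is a commutator in $\SL_n(R)$.
\end{Lem}

\begin{proof}
Choose primes $d_1,\dots,d_{2k}$ with $e_j=d_j-(d_1+\dots+d_{j-1})>0$. Define polynomials in $\Z[z]$ by
$$P_j=z^{e_j}P_1\cdots P_{j-1}+(-1)^{d_j}.$$
They are pairwise comaximal, $P_j$ is monic of degree $d_j$, and $P_j(0)=(-1)^{d_j}$.

Put $m_0(k)=d_{2k}^2$. Each part $m_i$ is then a nonnegative integer combination of $d_{2i-1}$ and $d_{2i}$. So there is a product $\chi_i$ of powers of $P_{2i-1}$ and $P_{2i}$ of degree $m_i$. Its companion matrix $D_i$ has determinant $1$. Let $D=D_1\oplus D_2\oplus\cdots$.

We claim that a block upper triangular matrix $T$ with diagonal blocks $D_i$ is conjugate to $D$ by an element of $U(\m)$. Choose $\eta_i\in\Z[z]$ congruent to $1$ modulo $\chi_i$ and divisible by $\prod_{j\ne i}\chi_j$. Let $I_i$ be the $i$-th block column of the identity matrix, and let $Q$ be the matrix with block columns $\eta_i(T)I_i$. Then $Q\in U(\m)$, because $\eta_i(D_i)=1$.

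By the Cayley--Hamilton theorem, $\eta_i(T)$ annihilates the first $i-1$ blocks of $R^n$. The columns of $TI_i-I_iD_i$ lie in those blocks. Hence
$$T\,\eta_i(T)I_i=\eta_i(T)I_iD_i,$$
that is, $TQ=QD$. This proves the claim. The lower triangular case follows by reversing the order of the blocks.

Thus $X=Dl^{-1}$ and $Y=Du$ are both conjugate to $D$ in $\SL_n(R)$. Writing $Y=CXC^{-1}$ with $C\in\SL_n(R)$, we get $lu=X^{-1}Y=[X^{-1},C]$.
\end{proof}

\subsection{Two commutators}

To use Proposition \ref{blocks} for large $m$, we need a number of $m$-transvections that does not depend on $m$.

\begin{Lem}\label{eight}
Over a commutative ring, every unitriangular matrix of size $3m$ is a product of eight $m$-transvections.
\end{Lem}

\begin{proof}
By transposition we may assume that the matrix $u$ is upper triangular. For $\alpha=(\alpha_1,\dots,\alpha_{3m-1})$ put
$$J(\alpha)=\Bigl(1+\sum_{i\text{ odd}}\alpha_ie_{i,i+1}\Bigr)\Bigl(1+\sum_{i\text{ even}}\alpha_ie_{i,i+1}\Bigr).$$
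Each sum has at most $2m$ terms, and the product of any two of its terms is zero. Splitting each sum into two groups of at most $m$ terms shows that $J(\alpha)$ is a product of four $m$-transvections.

Choose $\alpha_i=u_{i,i+1}-1$. Then $u'=J(\alpha)^{-1}u$ has all superdiagonal entries equal to $1$. The images of the last basis vector under the powers of $u'-1$ form a basis, so $u'$ is conjugate to a single Jordan block. The same is true of $J(1,\dots,1)$. Hence $u'$ is also a product of four $m$-transvections.
\end{proof}

Let $R$ and $N$ be as in Theorem \ref{four}. Put $m=\lfloor n/173\rfloor$, and take $n$ so large that
$$m\ge4,\qquad3m\ge5N+12,\qquad m\ge m_0(173).$$
By Theorem \ref{four} and Lemma \ref{eight}, every matrix in $\SL_{3m}(R)$ is a product of $32$ $m$-transvections. Since $5\cdot32+12=172$, Proposition \ref{blocks} gives $\SL_{172m}(R)=\F(\m)$, where all parts of $\m$ are at least $m$.

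The number $p=n-172m$ lies between $m$ and $m+172$, so $n\ge3p+1$. Lemmas \ref{adm} and \ref{remove} now give $\SL_n(R)=\F(\m,p)$. The composition $(\m,p)$ has at most $173$ parts, each at least $m$. Applying Lemma \ref{LU} to the first two and to the last two factors, we arrive at our last result.

\begin{Thm}\label{two}
For every $N$ there is $n_1(N)$ with the following property. Let $R$ be a Dedekind domain such that every matrix in $\SL_3(R)$ is a product of at most $N$ elementary matrices. If $n\ge n_1(N)$, every element of $\SL_n(R)$ is a product of two commutators of elements of $\SL_n(R)$. In particular this holds for $\SL_n(\Z)$ for all large $n$.
\end{Thm}

\begin{Rem}
We have not tried to optimize $252$ or $n_1(N)$, and the method says nothing about small $n$. The proof of Theorem \ref{example} uses representations of arbitrarily large dimension of a noncommutative ring. It gives no obstruction to $c(n,\Z)=1$.
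\end{Rem}

\end{document}
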